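\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\spr}{\operatorname{spr}}

\title{The Radical of Commutative Banach Algebras Generated by Toeplitz Operators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodriguez Rodriguez described the radical of the commutative Banach algebras generated by Toeplitz operators with generalized quasi-radial pseudo-homogeneous symbols on the Bergman space of the ball. We give a short proof of his theorem, based on Lagrange interpolation and the spectral radius formula. It does not use the maximal ideal space, and it shows that the radical is the closed ideal generated by an explicit family of nilpotent operators. We also shorten the computation of the maximal ideal space.
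\end{abstract}

\section{Introduction}

Fix $\lambda>-1$ and equip the unit ball $\bB^n\subset\bC^n$ with the probability measure $dv_\lambda$ proportional to $(1-|z|^2)^\lambda dv(z)$. The holomorphic functions in $L^2(\bB^n,dv_\lambda)$ form the Bergman space $\cA^2_\lambda(\bB^n)$. Compressing multiplication by $\varphi\in L^\infty(\bB^n)$ to this space gives the Toeplitz operator $T_\varphi$.

Symmetry of the symbols can force Toeplitz operators to commute. Quiroga-Barranco and Vasilevski \cite{QV} obtained commutative $C^*$-algebras in this way. Vasilevski \cite{V} then found commutative Banach algebras of Toeplitz operators whose generators are not all normal. Such algebras may have a nonzero radical, and their structure was investigated by Bauer and Vasilevski \cite{BV12,BV13,BV15}.

Rodriguez Rodriguez \cite{R22} considered the algebra $\cT$ generated by the quasi-radial Toeplitz operators and by one generalized pseudo-homogeneous Toeplitz operator for each of $m$ groups of variables. He computed its maximal ideal space \cite[Theorem 5.4]{R22}. For symbols continuous at the boundary he then proved that the polynomials in the generators which lie in the radical are dense in the radical \cite[Theorem 7.9]{R22}. His recent paper \cite{R26} develops the Gelfand theory for a larger class of symbols by localization. We know of no other proof of the density theorem in the generality of \cite{R22}.

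The proof in \cite{R22} relies on the maximal ideal space and on three inductions. Polynomials are expanded in a Newton basis. The first induction bounds the coefficient maps, so that they extend to $\cT$. The second shows that they preserve the radical, and the third removes the generators one by one.

Here all of these steps are avoided. We show that the radical equals a closed ideal $\cN$ with explicit nilpotent generators. Given an element $A$ of the radical outside $\cN$, we multiply it by as many Lagrange factors $E$ as we can while staying outside $\cN$. Modulo $\cN$, each group of variables is then either frozen at an eigenvalue or confined to arbitrarily high degrees, where the operators are almost normal. One estimate by the spectral radius gives a contradiction. Since the multiplier is fixed before $A$ is approximated, no coefficient map has to be defined or bounded.

Several ingredients come from earlier work. The tensor model, the nilpotent generators and the device of testing on an eigenvector in one tensor factor appear in \cite{R22}. Commutativity modulo compact operators is used for the radical in \cite{BV15,R22}. Our maximal choice can be seen as an elementary substitute for central localization in the sense of Allan \cite{Al}, a point of view also taken in \cite{R26}. Apart from textbook facts, the only result we use without proof is Coburn's theorem, stated in Section \ref{sec:symbols}.

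Section \ref{sec:prelim} sets up the notation, and Section \ref{sec:symbols} derives the tensor model. Section \ref{sec:gelfand} treats the maximal ideal space. The theorem on the radical is proved in Section \ref{sec:radical}, which is independent of Section \ref{sec:gelfand}.

\section{Preliminaries}\label{sec:prelim}

Let $n=k_1+\dots+k_m$ with positive integers $k_j$. We split points $z\in\bC^n$ and multi-indices $\alpha\in\bZ_+^n$ into groups $z_{(j)}$ and $\alpha_{(j)}$ of length $k_j$. Write $z_{(j)}=r_j\xi_j$, where $r_j\geq0$ and $\xi_j$ belongs to the unit sphere $\bS_j$ of $\bC^{k_j}$.

A bounded measurable symbol is \emph{$k$-quasi-radial} if it is a function of $r=(r_1,\dots,r_m)$. Let $\cD$ be the unital $C^*$-algebra generated by the Toeplitz operators with these symbols; in \cite{R22} it is called $\cT_\lambda(L^\infty_{k-qr})$. A \emph{generalized pseudo-homogeneous} symbol in the $j$-th group is a bounded measurable function $c_j(\xi_j)$ such that $c_j(t\xi_j)=c_j(\xi_j)$ whenever $|t|=1$.

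We fix such symbols $c_1,\dots,c_m$ and put $T_j=T_{c_j}$. Let $\widetilde\cT$ be the algebra generated by $\cD$ and $T_1,\dots,T_m$, and let $\cT$ be its norm closure. This is the algebra $\cT_\lambda(\mathbf d)$ of \cite{R22}.

The spectral radius is $\spr(A)=\lim_s\|A^s\|^{1/s}$. In a commutative unital Banach algebra it is a seminorm dominated by the norm, and its kernel is the radical. We denote the maximal ideal space by $M(\cdot)$, and the polynomially convex hull of a compact set $\Sigma\subset\bC$ by $\widehat\Sigma$.

\section{Generalized pseudo-homogeneous symbols}\label{sec:symbols}

Let $\cH_j$ be the Hardy space of $\bS_j$, that is, the closure of the holomorphic polynomials in $L^2(\bS_j)$. It is the orthogonal sum of the finite-dimensional spaces $\cH_{j,d}$ of homogeneous polynomials of degree $d\in\bZ_+$. Let $\mathbf T_j$ be the compression to $\cH_j$ of multiplication by $c_j$. The circle invariance of $c_j$ implies that every $\cH_{j,d}$ reduces $\mathbf T_j$.

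Let $e_\alpha$ and $u_{\alpha_{(j)}}$ be the normalized monomials of $\cA^2_\lambda(\bB^n)$ and of $\cH_j$. Through the unitary map $e_\alpha\mapsto u_{\alpha_{(1)}}\otimes\dots\otimes u_{\alpha_{(m)}}$ we identify
\[
\cA^2_\lambda(\bB^n)=\cH_1\otimes\dots\otimes\cH_m=\bigoplus_{\kappa\in\bZ_+^m}H_\kappa,
\qquad H_\kappa=\cH_{1,\kappa_1}\otimes\dots\otimes\cH_{m,\kappa_m}.
\]
Let $Q^{(j)}_d$ be the orthogonal projection onto $\bigoplus_{\kappa_j=d}H_\kappa$. The following facts are known \cite{V,BV13,R22}; we include a proof for completeness.

\begin{prop}\label{model}
Each $D\in\cD$ is scalar on each $H_\kappa$. The operator $T_j$ acts as $\mathbf T_j$ in the $j$-th tensor factor and as the identity in the others. All the projections $Q^{(j)}_d$ belong to $\cD$.
\end{prop}

\begin{proof}
For $e_\alpha\in H_\kappa$ we have $e_\alpha(z)=C_\kappa r^\kappa\prod_ju_{\alpha_{(j)}}(\xi_j)$, where $C_\kappa>0$ depends only on $\kappa$. For a quasi-radial symbol $a$, integration in polar coordinates in each group gives
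\[
\langle T_{ac_1\cdots c_m}e_\alpha,e_\beta\rangle
=\gamma_a(\kappa)\prod_{j=1}^m\langle \mathbf T_ju_{\alpha_{(j)}},u_{\beta_{(j)}}\rangle .
\]
Both sides vanish unless $e_\beta\in H_\kappa$. Here $\gamma_a(\kappa)$ is the mean of $a$ for the probability measure on $\{r\in[0,1)^m:|r|<1\}$ proportional to
\[
(1-|r|^2)^\lambda\prod_jr_j^{2\kappa_j+2k_j-1}\,dr .
\]
Taking all factors of the symbol but one equal to $1$ proves the first two assertions.

Now take $a=r_j^2/(1-\sum_{i\ne j}r_i^2)$, which has values in $[0,1]$. With the other radii fixed, use $t=a$ as a variable in place of $r_j$. Its density is proportional to $t^{\kappa_j+k_j-1}(1-t)^\lambda$, so
\[
\gamma_a(\kappa)=\frac{\kappa_j+k_j}{\kappa_j+k_j+\lambda+1}.
\]
These numbers increase strictly with $\kappa_j$. Each is therefore an isolated point of the spectrum of the self-adjoint operator $T_a$. The corresponding spectral projections are the $Q^{(j)}_d$, and they lie in $\cD$ by the continuous functional calculus.
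\end{proof}

The case $m=1$, $\lambda=0$ shows that $\mathbf T_j$ is unitarily equivalent, degree by degree, to the operator on $\cA^2_0(\bB^{k_j})$ that bears the same name in \cite{R22}.

By the proposition, $\cD$ commutes with all $T_j$ and $T_j^*$, and $T_i$ commutes with $T_j$ and $T_j^*$ for $i\neq j$. Hence $\cT$ is commutative, and the elements of $\widetilde\cT$ are the finite sums
\begin{equation}\label{poly}
P=\sum_\rho D_\rho T_1^{\rho_1}\cdots T_m^{\rho_m},\qquad D_\rho\in\cD .
\end{equation}

Let $\Sigma_{j,d}$ be the set of eigenvalues of $\mathbf T_j|_{\cH_{j,d}}$, and define
\begin{gather*}
h_{j,d}(x)=\prod_{\zeta\in\Sigma_{j,d}}(x-\zeta),\qquad
N^{(j)}_d=Q^{(j)}_dh_{j,d}(T_j),\\
R^{(j)}_L=I-\sum_{d<L}Q^{(j)}_d .
\end{gather*}
The operators $N^{(j)}_d\in\widetilde\cT$ are nilpotent by the Cayley--Hamilton theorem. If $X$ acts as a compact operator in the $j$-th tensor factor and as the identity in the others, then
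\begin{equation}\label{compact}
\|R^{(j)}_LX\|\to0\qquad(L\to\infty),
\end{equation}
because the corresponding projections in $\cH_j$ tend strongly to zero.

Finally, we recall Coburn's theorem \cite{Co}: \emph{the commutator of two Toeplitz operators with continuous symbols on the Hardy space of a sphere is compact.} In particular, $[\mathbf T_j,\mathbf T_j^*]$ is compact if $c_j\in C(\bS_j)$.

\section{Gelfand theory of $\cT$}\label{sec:gelfand}

Put $\Sigma_{j,\infty}=\operatorname{ess-sp}(\mathbf T_j)$. In this section only, we make the assumption under which \cite[Theorem 5.4]{R22} is stated: for each $j$ and each $\zeta\in\Sigma_{j,\infty}$ there are unit vectors $g_d\in\cH_{j,d}$ such that
\begin{equation}\label{approx}
\|(\mathbf T_j-\zeta)g_d\|\to0\qquad(d\to\infty).
\end{equation}

For $\mu\in M(\cD)$ and each $j$, at most one $d$ satisfies $\mu(Q^{(j)}_d)=1$. Call it $\mu_j$, and put $\mu_j=\infty$ if there is none. A character $\psi$ of $\cT$ is determined by $\mu=\psi|_{\cD}$ and the numbers $\zeta_j=\psi(T_j)$, so we identify it with $(\mu,\zeta)\in M(\cD)\times\bC^m$. Note that $\widehat\Sigma_{j,d}=\Sigma_{j,d}$ for finite $d$.

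\begin{thm}[{\cite[Theorem 5.4]{R22}}]
We have
\[
M(\cT)=\bigcup_{\mu\in M(\cD)}\{\mu\}\times\widehat\Sigma_{1,\mu_1}\times\dots\times\widehat\Sigma_{m,\mu_m}.
\]
The Gelfand transform of \eqref{poly} is $\sum_\rho\mu(D_\rho)\zeta^\rho$.
\end{thm}

\begin{proof}
Let $\psi=(\mu,\zeta)$ be a character. If $\mu_j=d<\infty$, then $h_{j,d}(\zeta_j)=\psi(N^{(j)}_d)=0$. If $\mu_j=\infty$, then $\psi(R^{(j)}_L)=1$ for all $L$. So for every polynomial $q$ and every $s\geq1$, by \eqref{compact},
\[
|q(\zeta_j)|^s\leq\lim_L\|R^{(j)}_Lq(T_j)^s\|\leq\|q(\mathbf T_j)^s\|_{\mathrm{ess}} .
\]
The spectral radius formula and the spectral mapping theorem in the Calkin algebra give $|q(\zeta_j)|\leq\max_{\Sigma_{j,\infty}}|q|$. Thus $\zeta_j\in\widehat\Sigma_{j,\mu_j}$ in both cases.

For the converse we follow \cite{R22}. Fix $\mu\in M(\cD)$. Since $\cD$ is a unital $C^*$-subalgebra of $\ell^\infty(\bZ_+^m)$, the character $\mu$ is the limit of evaluations along a net $\kappa^\iota$. Testing on the $Q^{(j)}_d$ shows that $\kappa^\iota_j\to\mu_j$ in $\bZ_+\cup\{\infty\}$.

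Let first $\zeta\in\prod_j\Sigma_{j,\mu_j}$. Take tensor products of unit eigenvectors, in the factors where $\mu_j<\infty$, and of vectors from \eqref{approx}, in the others. For large $\iota$ this gives unit vectors $f_\iota\in H_{\kappa^\iota}$ with $(T_j-\zeta_j)f_\iota\to0$ for all $j$ and $(D-\mu(D))f_\iota\to0$ for all $D\in\cD$. Hence, for $P$ as in \eqref{poly},
\[
\Big|\sum_\rho\mu(D_\rho)\zeta^\rho\Big|=\lim_\iota\|Pf_\iota\|\leq\|P\|.
\]
By the definition of the hull, applied to one variable at a time, the left side is at most $\|P\|$ for all $\zeta\in\prod_j\widehat\Sigma_{j,\mu_j}$. So $P\mapsto\sum_\rho\mu(D_\rho)\zeta^\rho$ is well defined and contractive. It is multiplicative and unital, and it extends to a character of $\cT$.
\end{proof}

\section{The radical of $\cT$}\label{sec:radical}

In this section our only assumption is that
\begin{equation}\label{normal}
[\mathbf T_j,\mathbf T_j^*]\ \text{is compact for }j=1,\dots,m.
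\end{equation}
By Coburn's theorem, this holds under the continuity assumption of \cite[Section 7]{R22}.

We need two estimates by the spectral radius. For $J\subset\{1,\dots,m\}$ put $R^J_L=\prod_{j\in J}R^{(j)}_L$. Empty products of operators are equal to $I$.

\begin{lem}\label{tail}
If $B$ is a polynomial in the $T_j$, $j\in J$, with coefficients in $\cD$, then $\lim_L\|R^J_LB\|\leq\spr(B)$.
\end{lem}

\begin{proof}
Consider the $*$-algebra generated by $\cD$ and the $T_j$, $j\in J$. The $R^J_L$ are decreasing central projections in it. Hence $\|X\|_J=\lim_L\|R^J_LX\|$ is a submultiplicative seminorm, with $\|X^*X\|_J=\|X\|_J^2$ and $\|X\|_J\leq\|X\|$.

The only commutators of generators and their adjoints that can be nonzero are $\pm[T_j,T_j^*]$, $j\in J$. These have seminorm zero by \eqref{normal} and \eqref{compact}. So all commutators have seminorm zero, and
\[
\|X^2\|_J^2=\|X^*X^*XX\|_J=\|(X^*X)^2\|_J=\|X\|_J^4 .
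\]
It follows that $\|B\|_J=\|B^s\|_J^{1/s}\leq\|B^s\|^{1/s}$ for $s=2,4,8,\dots$. Let $s\to\infty$.
\end{proof}

\begin{lem}\label{freeze}
Let $S\subset\{1,\dots,m\}$, and for $j\in S$ let $d_j\in\bZ_+$ and $\zeta_j\in\Sigma_{j,d_j}$. Given an expression \eqref{poly} for $P$, replace $T_j$ by $\zeta_j$ for all $j\in S$ and multiply the result by $Q=\prod_{j\in S}Q^{(j)}_{d_j}$. The operator $B$ so obtained satisfies $\spr(B)\leq\spr(P)$.
\end{lem}

\begin{proof}
The range of $Q$ is $K\otimes K'$, where $K=\bigotimes_{j\in S}\cH_{j,d_j}$ and $K'=\bigotimes_{j\notin S}\cH_j$. On this space the elements of $\cD$ and the $T_j$, $j\notin S$, act only in the factor $K'$. Thus $B=(I_K\otimes B_0)\oplus0$ for some operator $B_0$ on $K'$.

Let $g\in K$ be a tensor product of unit eigenvectors of the $\mathbf T_j$ for the eigenvalues $\zeta_j$, $j\in S$. Then $P(g\otimes f)=B(g\otimes f)=g\otimes B_0f$ for all $f\in K'$. Hence $\|B^s\|=\|B_0^s\|\leq\|P^s\|$ for all $s\geq1$.
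\end{proof}

Let $\cN$ be the closed ideal of $\cT$ generated by all the $N^{(j)}_d$, and write $\equiv$ for congruence modulo $\cN$. For $\zeta\in\Sigma_{j,d}$ define the \emph{Lagrange factor}
\[
E^{(j)}_{d,\zeta}=Q^{(j)}_d\prod_{\eta\in\Sigma_{j,d}\setminus\{\zeta\}}\frac{T_j-\eta}{\zeta-\eta}.
\]
The Lagrange basis polynomials add up to $1$, and $(T_j-\zeta)E^{(j)}_{d,\zeta}$ is a scalar multiple of $N^{(j)}_d$. Therefore
\begin{equation}\label{lagrange}
Q^{(j)}_d=\sum_{\zeta\in\Sigma_{j,d}}E^{(j)}_{d,\zeta},
\qquad
T_jE^{(j)}_{d,\zeta}\equiv\zeta E^{(j)}_{d,\zeta}.
\end{equation}

\begin{thm}\label{main}
Under assumption \eqref{normal}, $\Rad(\cT)=\cN$.
\end{thm}

\begin{proof}
The generators of $\cN$ are nilpotent, so $\cN\subset\Rad(\cT)$.

Suppose that $A\in\Rad(\cT)\setminus\cN$. Consider the products
\[
E=\prod_{j\in S}E^{(j)}_{d_j,\zeta_j},\qquad S\subset\{1,\dots,m\},
\]
for which $EA\notin\cN$. The empty product is one of them. Fix such a product with $S$ maximal, and let $J$ be the complement of $S$. By maximality and the first formula in \eqref{lagrange}, $Q^{(j)}_dEA\equiv0$ for all $j\in J$ and all $d$. Hence
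\[
EA\equiv R^J_LEA\qquad\text{for all }L.
\]

Given $\varepsilon>0$, choose $P\in\widetilde\cT$ with $\|A-P\|<\varepsilon$. Since $A$ is in the radical, $\spr(P)=\spr(P-A)<\varepsilon$. Form $B$ from $P$ as in Lemma \ref{freeze}, using the $S$, $d_j$ and $\zeta_j$ that occur in $E$. The second formula in \eqref{lagrange}, together with $EQ=E$, gives $EP\equiv EB$. So
\[
EA\equiv ER^J_L(A-P)+ER^J_LB\qquad\text{for all }L.
\]
The operator $B$ involves only the $T_j$ with $j\in J$. Letting $L\to\infty$ and applying Lemmas \ref{tail} and \ref{freeze}, we obtain
\[
\operatorname{dist}(EA,\cN)\leq\|E\|\big(\varepsilon+\spr(B)\big)
\leq\|E\|\big(\varepsilon+\spr(P)\big)\leq2\varepsilon\|E\|.
\]
As $E$ does not depend on $\varepsilon$ and $\cN$ is closed, $EA\in\cN$. This contradicts the choice of $E$.
\end{proof}

For $\theta\in\{0,1\}^m$, let $\widetilde\cT^\theta$ be the algebra generated by $\cD$ and those $T_j$ with $\theta_j=1$, and let $\cT^\theta$ be its closure.

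\begin{cor}[{\cite[Theorem 7.9 and Corollary 7.10]{R22}}]
Suppose that $c_j\in C(\bS_j)$ for all $j$, or only that \eqref{normal} holds. Then $\widetilde\cT^\theta\cap\Rad(\cT^\theta)$ is dense in $\Rad(\cT^\theta)$ for every $\theta$. In particular, $\widetilde\cT\cap\Rad(\cT)$ is dense in $\Rad(\cT)$.
\end{cor}

\begin{proof}
Replacing $c_j$ by $0$ whenever $\theta_j=0$ preserves \eqref{normal} and turns $\widetilde\cT$ into $\widetilde\cT^\theta$. So it suffices to treat $\cT$. The finite sums of operators $PN^{(j)}_d$ with $P\in\widetilde\cT$ lie in $\widetilde\cT\cap\cN$ and are dense in $\cN$. Now apply Theorem \ref{main}.
\end{proof}

The equality in Theorem \ref{main} is not stated in \cite{R22}, although for continuous symbols it can be extracted from the inductions there. That paper also notes, without giving details, that its method adapts to the quasi-homogeneous algebras of \cite{BV15}, which have several generators in each group of variables. For the present proof the changes are as follows.

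\begin{rem}
Replace each $c_j$ by a family of continuous circle-invariant symbols on $\bS_j$ whose Toeplitz operators commute. Let $F_{j,d}$ be the algebra generated by $Q^{(j)}_d$ and its products with the operators of the $j$-th family. Then the radical is the closed ideal generated by the nilpotent elements of all the $F_{j,d}$.

Indeed, $F_{j,d}$ is a commutative algebra of matrices on $\cH_{j,d}$, hence a finite direct sum of local algebras. Use the units of the summands in place of the Lagrange factors. They add up to $Q^{(j)}_d$, and on each summand every generator is a scalar plus a nilpotent, so \eqref{lagrange} holds. The range of each unit in $\cH_{j,d}$ contains a joint eigenvector with these scalars as eigenvalues, which is what Lemma \ref{freeze} needs. Coburn's theorem provides the compact commutators for Lemma \ref{tail}. The proof of Theorem \ref{main} is then unchanged.
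\end{rem}

\end{document}
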